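\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Parallel Repetition Is Optimal among Local Reductions:\\
A Barrier for the Two-Query Sliding Scale Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no local reduction from the PCP theorem can establish the two-query
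sliding scale conjecture, or the projection games conjecture. A reduction is local
if each honest proof symbol depends on a sublinear window of the original
assignment, and completeness holds window by window. Nothing else is restricted.

For windows of size $n^{1-\eps}$, soundness error $\delta$ over an alphabet of size
$\poly(1/\delta)$ requires size $n^{\Omega(\log 1/\delta)}$. Raz's parallel
repetition theorem is therefore optimal among all such reductions. At polynomial
size, the ratio of completeness to soundness is at most $\poly\log n$, whatever the
completeness. For windows of size $o(n)$, no reduction of any size with perfect
completeness reaches an error that is polynomially small in its output size.

These bounds are unconditional. The main new ingredient is a cheating strategy in
which the provers locate the information that their honest answers share, at a cost
that depends on the answer length and not on the degree of the game. The conjecture
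itself remains open, since encodings of the entire witness are not local.
\end{abstract}

\section{Introduction}

A PCP verifier that makes two queries is a system of constraints on pairs of proof
symbols. We use the following standard formulation.

\begin{definition}[Game]
A \emph{game} $G$ consists of $N\ge2$ vertices, an alphabet $\Sigma$ with
$|\Sigma|\ge2$, a distribution over edges $e=(u,v)$ with $u\ne v$, and a relation
$R_e\subseteq\Sigma\times\Sigma$ for each edge. Its value $\val(G)$ is the maximum,
over labelings of the vertices by $\Sigma$, of the probability that the labels of a
random edge $e$ lie in $R_e$.
\end{definition}

Projection games (label cover) are a special case. By the PCP
theorem~\cite{AS98,ALMSS98}, it is NP-hard to tell value $1$ from value at most some
constant below $1$. How far can this constant be lowered, and at what price in $N$
and $|\Sigma|$? The sliding scale conjecture of Bellare, Goldwasser, Lund and
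Russell~\cite{BGLR93} predicts the best conceivable answer for a constant number of
queries. Its two-query form is implied by Moshkovitz's projection games
conjecture~\cite{Mos15}.

\begin{conjecture}[Two-query sliding scale]\label{conj}
For every $\delta\ge1/\poly(n)$, there is a polynomial time reduction from 3SAT on
$n$ variables to games with $|\Sigma|=\poly(1/\delta)$, taking satisfiable formulas
to value $1$ and unsatisfiable formulas to value at most $\delta$.
\end{conjecture}

Two kinds of partial results are known. Parallel repetition~\cite{Raz98} has the
right alphabet, but its size is $n^{O(\log1/\delta)}$. The constructions of
Moshkovitz and Raz~\cite{MR10} and Dinur and Harsha~\cite{DH13} have the right size,
but their alphabet is $\exp(\poly(1/\delta))$. Combining the two, Dinur and
Steurer~\cite{DS14} reach $\delta=(\log n)^{-C}$ at polynomial size for every
constant $C$.

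Much smaller error is known with more queries. Dinur, Fischer, Kindler, Raz and
Safra~\cite{DFKRS11} reach $2^{-(\log n)^{1-\eps}}$ with a constant number, and
Dinur, Harsha and Kindler~\cite{DHK15} reach $1/\poly(n)$ with $\poly\log\log n$.
The composition theorem of~\cite{DHK15} avoids the exponential alphabet
of~\cite{DH13} by spending an additional query on consistency.

We show that the losses in the two-query results are unavoidable for the following
class of reductions.

\begin{definition}[Local completeness]\label{def:local}
Let $\Phi$ be a system of constraints. A game $G$ is \emph{$W$-locally complete} for
$\Phi$ if each vertex $w$ has a \emph{window} $S_w$ of at most $W$ variables of
$\Phi$, and an \emph{encoder} $L_w$ from assignments on $S_w$ to $\Sigma$, with the
following property. For every edge $e=(u,v)$ and every assignment $x$ to
$S_u\cup S_v$ that satisfies all constraints contained in $S_u\cup S_v$, we have
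$(L_u(x),L_v(x))\in R_e$.
\end{definition}

A reduction is \emph{local} if its output is always locally complete for its input.
The graph, the relations, the windows and the encoders may depend arbitrarily on all
of $\Phi$, and need not be efficiently computable. Parallel repetition is local. So
are its derandomized versions~\cite{DM11}, birthday repetition~\cite{AIM14,MR17},
and composition with an inner verifier. Logarithms are to base $2$.

\begin{maintheorem}\label{thm:main}
For every $\gamma>0$ there are $k,\alpha>0$ and, for infinitely many $n$, a system
$\Phi_n$ of linear equations in $n$ variables over $\F_2$ with the following
properties. Each equation has at most $k$ variables, each variable is in at most $k$
equations, and no assignment satisfies more than a $\frac12+\gamma$ fraction of the
equations. Moreover, let $G$ be any game with $N$ vertices and $|\Sigma|\le2^a$ that
is $W$-locally complete for $\Phi_n$. Suppose that $B:=\alpha n/W\ge2$, and put
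$r=\lceil\log N/\log B\rceil$. Then for every $0<\theta\le2a$,
\[
 \val(G)\ \ge\ \frac{2^{-\theta}}{r}\Big(\frac{\theta}{2a}\Big)^{r-1}.
\]
\end{maintheorem}

A reduction with soundness error $\delta$ must map $\Phi_n$ to a game of value at
most $\delta$. Three choices of $\theta$ give the following.

\begin{corollary}\label{cor:main}
In the setting of Main Theorem~\ref{thm:main}, let $\val(G)\le\delta=2^{-t}$, where
$t\ge1$. Fix constants $\eps,C>0$ and let $n$ be large.
\begin{enumerate}
\item \emph{(Size.)} We have
$\log N\ge \dfrac{t\log B}{2\log(8a/t)}$. In particular, if $W\le n^{1-\eps}$ and
$|\Sigma|\le\delta^{-C}$, then $N\ge n^{\Omega(\log1/\delta)}$.
\item \emph{(Alphabet.)} If $W\le n^{1-\eps}$ and $N\le n^C$, then
$\delta\ge(2\log|\Sigma|)^{-O(1+C/\eps)}$. If $N\le B^2$, then
$\delta\ge1/(8\log|\Sigma|)$.
\item \emph{(Polynomial gap.)} If $|\Sigma|\le N$, then
$\delta\ge N^{-(3+\log\log B)/\log B}$. In particular, $W=o(n)$ implies
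$\delta\ge N^{-o(1)}$, however large $N$ is.
\end{enumerate}
\end{corollary}

Local reductions compose, with the window sizes multiplying, and $\Phi_n$ reduces to
gap 3SAT with constant windows and linear size. Thus no local reduction from gap
3SAT with $W=o(n)$ proves Conjecture~\ref{conj}.

Hardness of approximation needs only a large ratio between completeness and
soundness, so one might hope to escape by giving up perfect completeness. Our second
theorem rules this out, even when the completeness is tiny. Local completeness $c$
is defined in \S\ref{sec:defs}.

\begin{theorem}\label{thm:ratio}
Let $\Phi_n,k,B,r$ be as in Main Theorem~\ref{thm:main}. If $G$ has $W$-local
completeness $c$ for $\Phi_n$, then
\[
 \val(G)\ \ge\ \frac{c}{6(r+1)^2(2A)^{2r-2}},
 \qquad\text{where } A=8\ln\big(|\Sigma|^3(kW)^r\big).
\]
In particular, if $N,|\Sigma|\le\poly(n)$ and $W\le n^{1-\eps}$, then
$\val(G)\ge c/\poly\log n$.
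\end{theorem}

Finally, Theorem~\ref{thm:linear} treats linear constructions that are applied on top
of an \emph{arbitrary} first step, such as a Reed--Muller based PCP. If such a
construction had windows $n^{o(1)}$, polynomial size, and error
$(\log|\Sigma|)^{-\omega(1)}$, then 3SAT would have a subexponential time algorithm.

\subsection*{Proof Overview}

The system $\Phi_n$ is far from satisfiable, but every small set of its variables has
solutions. These local solutions are parametrized by independent bits
$y_1,\dots,y_m$, which we call \emph{gauge bits}, and each variable depends on only
a few of them. The honest labels $L_u,L_v$ of an edge are then functions of
independent bits.

Suppose that $L_u$ and $L_v$ are nearly independent given the gauge bits in a small
set $F$ known to both vertices. The two vertices can then sample a common local
solution for $F$, complete it separately, and satisfy the edge with good probability.

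Otherwise we reveal the remaining bits in order, and let $p_w(i)$ be the information
that bit $i$ gives about $L_w$. The vertex $w$ can compute this vector alone, and its
total mass is at most $a$. The key inequality is
\[
 \sum_i\min\big(p_u(i),p_v(i)\big)\ \ge\ I(L_u;L_v\mid y_F).
\]
Correlated sampling therefore lets $u$ and $v$ agree on a bit $i\notin F$, a
\emph{pivot}, with probability about $1/a$. This probability does not involve the
window size or the number of neighbors.

We take $F$ to be the set of bits that are popular among the vertices consistent with
the earlier pivots. Each new pivot then shrinks that set of vertices by a factor $B$,
so there are fewer than $r$ pivots. For Theorem~\ref{thm:ratio} the accepting event
may be too rare to affect mutual information, and we use the quadratic variation of a
martingale instead.

\subsection*{Further Background and Motivation}

The closest earlier result is due to Feige and Kilian~\cite{FK95}. They consider
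verifiers that play correlated copies of a base game of degree $d$ whose small
subgames are satisfiable. With logarithmic randomness, the value stays above
$1/\poly(d)$, because the provers can guess each other's questions. This leaves open
base games of large degree, and any encoding other than repetition. Moshkovitz,
Ramnarayan and Yuen~\cite{MRY16} address large degree, and rule out a particular
proof technique (robust embedding) for small blow-up. Our bounds concern the value
itself, and allow any degree, any encoding of the windows and any size. Dinur and
Goldenberg~\cite{DG08} showed that two-query direct product tests on $k$-sets cannot
have error below $1/\poly(k)$. Pivots can be viewed as an extension of such attacks
to answers that do not list the values of variables.

Several of our tools are borrowed. Conditioning to reduce correlation is used
in~\cite{BRS11}, and correlated sampling in~\cite{Hol09}. Lemma~\ref{lem:cont} is a
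container argument in the style of Kleitman and Winston~\cite{KW82}. Locally
consistent linear systems were obtained from chain complexes in~\cite{DFHT21,HL22}.
The complex that we use, and its expansion, are due to Lin and Hsieh~\cite{LH22}.

\subsection*{Further Discussion}

We neither prove nor refute the sliding scale conjecture. Our results concern two
queries only. They also do not cover a reduction whose final test relies on a global
encoding of the witness in an essential way. The low degree extension is such an
encoding, and Theorem~\ref{thm:linear} restricts only what can be done locally after
it.

Item 3 of Corollary~\ref{cor:main} also applies to reductions of subexponential size.
Birthday repetition gives gaps of the form $N^{o(1)}$ under exponential time
hypotheses~\cite{MR17}. Item 3 shows that no choice of windows of size $o(n)$, and no
encoding of them, turns this into a polynomial gap with perfect completeness.

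\subsection*{Organization}

Two general lemmas appear in \S\ref{sec:prelim}. Gauged systems are defined in
\S\ref{sec:defs}, and the cheating strategies are given in \S\ref{sec:strat}. The
results above are derived in \S\ref{sec:together}, using a gauged system that is
constructed in \S\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}

We write $|p|$ for the total mass of a nonnegative vector, and $|h|$ for the Hamming
weight of a vector over $\F_2$. A \emph{strategy} is a random labeling of a game. If
it satisfies each edge $e$ with probability at least $q_e$, then
$\val(G)\ge\E_e\,q_e$.

\subsection{Correlated Sampling}

Let $T_1,\dots,T_m$ be independent exponential variables of mean $1$, called
\emph{clocks}. For a nonzero vector $p\in\mathbb R_{\ge0}^m$, let $\sel(p)$ be the
index $i$ with $p_i>0$ that minimizes $T_i/p_i$.

\begin{lemma}\label{lem:sel}
$\Pr[\sel(p)=\sel(q)]\ge\sum_i\min(p_i,q_i)\big/(|p|+|q|)$.
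\end{lemma}

\begin{proof}
Fix $i$ with $p_i,q_i>0$, and put $\nu_j=\max(p_j/p_i,\,q_j/q_i)$. Both vectors
select $i$ exactly when $T_j>\nu_jT_i$ for all $j\ne i$. This has probability
\[
 \frac1{\sum_j\nu_j}\ \ge\ \frac1{|p|/p_i+|q|/q_i}\ \ge\
 \frac{\min(p_i,q_i)}{|p|+|q|}. \qedhere
\]
\end{proof}

\subsection{Containers}

A \emph{node} is a finite sequence $\tau$ of elements of $[m]$. Its \emph{depth} is
its length, the \emph{root} is the empty sequence, and $\tau i$ is $\tau$ followed by
$i$.

\begin{lemma}\label{lem:cont}
Let $(D_w)$ be a family of $N\ge2$ subsets of $[m]$, each of size at most $D$. Let
$B\ge2$ and $r=\lceil\log N/\log B\rceil$. There are sets $F_\tau\subseteq[m]$ of
size at most $DB$, one for each node, with the following property. Call
$(i_1,\dots,i_j)$ \emph{legal for $w$} if
$i_s\in D_w\setminus F_{(i_1,\dots,i_{s-1})}$ for every $s\le j$. Then every legal
node has depth at most $r-1$.
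\end{lemma}

\begin{proof}
Let $V_\tau$ be the set of $w$ for which $D_w$ contains all entries of $\tau$. Let
$F_\tau$ be the set of $i$ that lie in $D_w$ for at least $|V_\tau|/B$ of the
$w\in V_\tau$, or the empty set if $V_\tau$ is empty. Counting incidences gives
$|F_\tau|\le DB$. If $V_\tau\neq\emptyset$ and $i\notin F_\tau$, then
$|V_{\tau i}|<|V_\tau|/B$. A node $\tau$ of depth $j\ge1$ that is legal for $w$ has
$w\in V_\tau$. Hence $1\le|V_\tau|<N/B^j$, and so $j<r$.
\end{proof}

\section{Local Reductions and Gauged Systems}\label{sec:defs}

\subsection{Imperfect Completeness}

A \emph{pseudo-assignment of order $\ell$} for $\Phi$ gives a distribution on
assignments to $S$, for each set $S$ of at most $\ell$ variables. Each distribution
is supported on assignments satisfying the constraints contained in $S$, and the
distributions have consistent marginals.

\begin{definition}
A game has \emph{$W$-local completeness $c$} for $\Phi$ if it has windows of size at
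most $W$ and encoders such that every pseudo-assignment of order $2W$ satisfies
\[
 \E_{e=(u,v)}\Pr_x\big[(L_u(x),L_v(x))\in R_e\big]\ge c .
\]
Here $x$ is drawn from the distribution for $S_u\cup S_v$.
\end{definition}

Definition~\ref{def:local} implies this condition with $c=1$.

\subsection{Gauged Systems}

Let $\Gamma\in\F_2^{n\times m}$. For $S\subseteq[n]$ and $F\subseteq[m]$, put
\[
 H_{S,F}=\{(\Gamma y)|_S:\ y\in\F_2^m,\ y_F=0\}.
\]
An \emph{$F$-cell} in $\F_2^S$ is a coset of $H_{S,F}$. Restricting an $F$-cell to
$S'\subseteq S$ gives an $F$-cell, and preserves the uniform distribution.

\begin{definition}[Gauged system]\label{def:gauge}
A system $\Phi$ in $n$ variables over $\F_2$ is \emph{$(k,\ell)$-gauged} if there are
a matrix $\Gamma$ with at most $k$ ones in each row, and $\emptyset$-cells
$\A_S\subseteq\F_2^S$ for all $|S|\le\ell$, such that the following hold.
\begin{itemize}
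\item \emph{Consistency.} Every element of $\A_S$ satisfies the constraints contained
in $S$, and $\A_S$ restricts to $\A_{S'}$ whenever $S'\subseteq S$.
\item \emph{Sharing.} For every $F\subseteq[m]$ with $|F|\le\ell$, there is a random
family $(C_S)_{|S|\le\ell}$ in which each $C_S$ is a uniformly random $F$-cell inside
$\A_S$, and $C_S$ restricts to $C_{S'}$ whenever $S'\subseteq S$.
\end{itemize}
\end{definition}

The uniform distributions on the sets $\A_S$ form a pseudo-assignment. An
unsatisfiable system has no global solution to serve as an origin, so the values of
the gauge bits have no global meaning. The sharing property says that vertices can
nevertheless act as if they had agreed on $y_F$.

Given a game with windows $S_w$, let $D_w$ be the set of columns of $\Gamma$ that
have a one in some row of $S_w$. Thus $|D_w|\le kW$. Write
$F^i=F\cup\{1,\dots,i\}$. For an edge $e=(u,v)$ and $S=S_u\cup S_v$, the
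\emph{honest experiment} fixes $x_0\in\A_S$, draws $y\in\F_2^m$ uniformly, and sets
$x=x_0+(\Gamma y)|_S$. The following facts are immediate for $w\in\{u,v\}$.
\begin{itemize}
\item[(F1)] The vector $x$ is uniform in $\A_S$. Given $y_F$, it is uniform in its
$F$-cell. The same holds for $x|_{S_w}$.
\item[(F2)] Each $F^{i-1}$-cell in $\A_{S_w}$ is a union of one or two $F^i$-cells,
and of exactly one unless $i\in D_w\setminus F$. The $F^m$-cells are single points.
\item[(F3)] The $F$-cells of $x|_{S_u}$ and $x|_{S_v}$ have the same joint
distribution as $(C_{S_u},C_{S_v})$.
\end{itemize}

\section{Cheating Strategies}\label{sec:strat}

In \S\ref{sec:perfect} and \S\ref{sec:imperfect}, $\Phi$ is $(k,\ell)$-gauged, the
windows have size at most $W$, and $B=\ell/(kW)\ge2$. Apply Lemma~\ref{lem:cont} to
the sets $D_w$. This gives $r=\lceil\log N/\log B\rceil$ and containers $F_\tau$ of
size at most $\ell$. For every node $\tau$ of depth less than $r$, we draw a set of
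clocks, defining a selector $\sel_\tau$, and a sharing family $(C^\tau_S)$ for
$F_\tau$. All these choices are independent, and are common to all vertices.

\subsection{Perfect Completeness}\label{sec:perfect}

\begin{theorem}\label{thm:perfect}
If $G$ is $W$-locally complete for $\Phi$, $|\Sigma|\le2^a$ and $0<\theta\le2a$, then
some strategy satisfies every edge with probability at least
$2^{-\theta}(\theta/2a)^{r-1}/r$.
\end{theorem}

\begin{proof}
For a vertex $w$ and a node $\tau$, with $F=F_\tau$, let $\eta_i$ be the entropy of
$L_w$ on a uniform element of an $F^i$-cell, averaged over the $F^i$-cells in
$\A_{S_w}$. Put $p^\tau_w(i)=\eta_{i-1}-\eta_i$. This vector is nonnegative, has mass
at most $a$, and is supported on $D_w\setminus F_\tau$ by (F2).

\paragraph{The strategy.}
The \emph{path} of $w$ starts at the root. From $\tau$ it moves to $\tau i$, where
$i=\sel_\tau(p_w^\tau)$, and it ends if $p_w^\tau=0$. All its nodes are legal for
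$w$, so they have depth at most $r-1$. Draw a common $J\in\{0,\dots,r-1\}$ uniformly.
If the path of $w$ has a node $\tau$ of depth $J$, then $w$ privately draws a uniform
$x\in C^\tau_{S_w}$ and takes the label $L_w(x)$. Otherwise its label is arbitrary.

\paragraph{Agreeing on a pivot.}
Fix an edge $e=(u,v)$ and consider its honest experiment. For a node $\tau$ with
$F=F_\tau$, put $I_\tau=I(L_u;L_v\mid y_F)$. By (F1),
$p_w^\tau(i)=I(L_w;y_i\mid y_{F^{i-1}})$ for $w\in\{u,v\}$. Expanding
$I(L_u;L_v,y_i\mid y_{F^{i-1}})$ by the chain rule in both orders gives
\[
 I(L_u;L_v\mid y_{F^{i-1}})-I(L_u;L_v\mid y_{F^i})
 =p_u^\tau(i)-I(L_u;y_i\mid L_v,y_{F^{i-1}})\le p^\tau_u(i).
\]
By symmetry, the left side is also at most $p_v^\tau(i)$. It telescopes to $I_\tau$
when summed over $i$, since $y$ determines both labels. Thus
\begin{equation}\label{eq:key}
 \sum_i\min\big(p^\tau_u(i),p^\tau_v(i)\big)\ \ge\ I_\tau .
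\end{equation}
Call $\tau$ \emph{good} if $I_\tau\le\theta$. Suppose that both paths reach a node
that is not good. By \eqref{eq:key}, both paths continue, so its depth is less than
$r-1$. The clocks at this node are independent of the earlier ones, so by
Lemma~\ref{lem:sel} the paths move to the same node with probability at least
$\theta/2a$. Consequently they share a good node with probability at least
$(\theta/2a)^{r-1}$. Given this, $J$ is the depth of the first such node $\tau$ with
probability $1/r$.

\paragraph{Winning at a good node.}
For a value of $y_{F_\tau}$, let $P$ be the conditional law of $(L_u,L_v)$ in the
honest experiment, and let $Q$ be the product of its marginals. Local completeness
gives $P(R_e)=1$. Hence $\mathrm{KL}(P\|Q)\ge\log(1/Q(R_e))$. By (F1) and (F3), when
both vertices use $\tau$ they satisfy $e$ with probability $\E\,Q(R_e)$. Jensen's
inequality gives
\[
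 \E\,Q(R_e)\ \ge\ \E\,2^{-\mathrm{KL}(P\|Q)}\ \ge\ 2^{-I_\tau}\ \ge\ 2^{-\theta}.
\]
Multiplying the three probabilities proves the theorem.
\end{proof}

\subsection{Arbitrary Completeness}\label{sec:imperfect}

Now let the encoders be arbitrary, and let $c_e$ be the probability that
$(L_u,L_v)\in R_e$ in the honest experiment of $e=(u,v)$.

\begin{theorem}\label{thm:imperfect}
Let $A=8\ln(|\Sigma|^3(kW)^r)$. Some strategy satisfies every edge $e$ with
probability at least $c_e\big/\big(6(r+1)^2(2A)^{2r-2}\big)$.
\end{theorem}

\begin{proof}
This time the path of a vertex $w$ depends on a local solution $x\in\A_{S_w}$, as
well as on the clocks.

\paragraph{Paths.}
Every $x$ visits the root. Suppose that we have defined which $x$ visit $\tau$, in a
way that uses only the clocks of proper prefixes of $\tau$. Put $F=F_\tau$. For
$\sigma\in\Sigma$, let $f_{w,\tau,\sigma}(x)$ be the indicator that $x$ visits $\tau$
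and $L_w(x)=\sigma$. Let $M_i(x)$ be the average of $f_{w,\tau,\sigma}$ over the
$F^i$-cell of $x$. Put $\eps_i=|M_i/M_{i-1}-1|$, or $\eps_i=0$ if $M_{i-1}=0$.

By (F2), $\eps_i$ lies in $[0,1]$, depends only on the $F^{i-1}$-cell, and vanishes
unless $i\in D_w\setminus F$. In the honest experiment of any edge at $w$, we have
$M_i=\E[f_{w,\tau,\sigma}\mid y_{F^i}]$, and given $y_{F^{i-1}}$,
\begin{equation}\label{eq:step}
 M_i=M_{i-1}(1\pm\eps_i),\qquad\text{each sign having probability }1/2 .
\end{equation}
If $x$ visits $\tau$, take $\sigma=L_w(x)$ and put $p_w(i)=\eps_i(x)^2$. The path
moves to $\tau i$ with $i=\sel_\tau(p_w)$, and it ends if $p_w=0$. Again all nodes on
the path are legal, so there are at most $r$ of them.

\paragraph{The strategy.}
Let $\omega_w(\tau)$ be the fraction of $x\in C^\tau_{S_w}$ that visit $\tau$, and
let $Z_w=\sum_\tau\omega_w(\tau)\ge1$. The vertex $w$ privately picks $\tau$ with
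probability $\omega_w(\tau)/Z_w$. It then picks a uniform $x\in C^\tau_{S_w}$ among
those that visit $\tau$, and takes the label $L_w(x)$. It thus picks the pair
$(\tau,\sigma)$ with probability $m_{w,\tau,\sigma}/Z_w$, where $m_{w,\tau,\sigma}$
is the average of $f_{w,\tau,\sigma}$ over $C^\tau_{S_w}$.

Condition on all the clocks and on the family $C^\tau$. The other families are
independent of these. For $\tau'\neq\tau$, the mean of $\omega_w(\tau')$ is the
probability that a uniform $x\in\A_{S_w}$ visits $\tau'$. So the conditional mean of
$Z_w$ is at most $r+1$. The function $1/(st)$ is convex for $s,t>0$. Hence an edge
$e=(u,v)$ is satisfied with probability at least
\begin{equation}\label{eq:win}
 \frac1{(r+1)^2}\sum_\tau\sum_{(\sigma,\sigma')\in R_e}
 \E\big[m_{u,\tau,\sigma}\,m_{v,\tau,\sigma'}\big].
\end{equation}

\paragraph{Two supermartingales.}
Run the honest experiment of $e$, and fix the clocks. Fix $\tau,\sigma,\sigma'$. Let
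$M_i,\eps_i$ belong to $f=f_{u,\tau,\sigma}$, and let $M_i',\eps_i'$ belong to
$f'=f_{v,\tau,\sigma'}$. By \eqref{eq:step},
\[
 \E[M_iM_i'\mid y_{F^{i-1}}]\le M_{i-1}M'_{i-1}(1+\eps_i\eps_i').
\]
So $M_iM'_i\exp(-\sum_{s\le i}\eps_s\eps'_s)$ is a supermartingale. As $M_m=f$ and
$M'_m=f'$, fact (F3) gives
\begin{equation}\label{eq:calm}
 \Pr\Big[f=f'=1\text{ and }\sum_i\eps_i\eps'_i\le1\Big]\ \le\ 3\,\E[M_0M_0']
 \ =\ 3\,\E[m_{u,\tau,\sigma}\,m_{v,\tau,\sigma'}].
\end{equation}
Next, $\frac12(\sqrt{1+\eps}+\sqrt{1-\eps})\le1-\eps^2/8$ for $\eps\in[0,1]$. So
$\sqrt{M_i}\exp(\sum_{s\le i}\eps_s^2/8)$ is also a supermartingale, and
$\Pr[f=1\text{ and }\sum_i\eps_i^2>A]\le\exp(-A/8)$. Sum this over the labels and
over the at most $(kW)^j$ legal nodes of depth $j$. The probability that $u$ visits a
node of depth $j$ at which $|p_u|>A$ is then at most
\[
 \zeta:=|\Sigma|(kW)^r\exp(-A/8)=|\Sigma|^{-2}.
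\]
The same holds for $v$.

\paragraph{Counting.}
Take probabilities over the honest experiment and the clocks. Let $b_j$ be the
probability that $(L_u,L_v)\in R_e$ and the two paths share a node of depth $j$. Let
$g_j$ be the probability that, in addition, $\sum_i\sqrt{p_u(i)p_v(i)}\le1$ at that
node. Then $b_0=c_e$ and $b_r=0$.

Suppose that at a shared node $\sum_i\sqrt{p_u(i)p_v(i)}>1$ and $|p_u|,|p_v|\le A$.
By Cauchy--Schwarz,
\[
 \sum_i\min(p_u(i),p_v(i))\cdot\sum_i\max(p_u(i),p_v(i))>1 ,
\]
so the first factor exceeds $1/2A$. The clocks at this node are fresh. By
Lemma~\ref{lem:sel}, the paths move to the same node with probability at least
$1/\lambda$, where $\lambda=(2A)^2$. Therefore
$b_j\le g_j+2\zeta+\lambda b_{j+1}$, and iterating gives
\[
 c_e\le\lambda^{r-1}\Big(\sum_jg_j+2r\zeta\Big).
\]
By \eqref{eq:win} and \eqref{eq:calm}, the strategy satisfies $e$ with probability at
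least
\[
 \frac{\sum_jg_j}{3(r+1)^2}\ \ge\ \frac{c_e}{3(r+1)^2\lambda^{r-1}}-\zeta .
\]
If $c_e>0$ then $R_e\ne\emptyset$, so a uniformly random labeling satisfies $e$ with
probability at least $\zeta$. An equal mixture of the two strategies proves the
theorem.
\end{proof}

\subsection{Linear Games over an Arbitrary Outer PCP}

Let $\Psi$ be any constraint system in $n$ variables over a finite field $\F$. A
\emph{linear game over $\Psi$} with windows $W$ and dimension $d\geq1$ is a bipartite
game of the following form.
\begin{itemize}
\item Each vertex $w$ has a window $S_w$ of at most $W$ variables, and a space $U_w$
of linear forms in these variables with $\dim U_w\le d$. A label of $w$ is a linear
map $U_w\to\F$.
\item Each left vertex $u$ has a set of admissible labels. It includes all labels
induced by assignments to $S_u$ that satisfy the constraints contained in $S_u$.
\item Each edge $(u,v)$ has $U_v\subseteq U_u$. It accepts if the label of $u$ is
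admissible and restricts to the label of $v$.
\end{itemize}
Nonlinear functions of a window can be included by adding them to $\Psi$ as new
variables.

The system $\Psi$ is \emph{$\ell$-consistent} if there is a nonempty family of
partial assignments, each on at most $\ell$ variables and each satisfying the
constraints contained in its domain, that is closed under restriction and in which
every member extends to every larger domain of size at most $\ell$. Satisfiable
systems are $\ell$-consistent. For explicitly given $\Psi$, the property is decidable
in time $\poly(|\Psi|)\cdot(n|\F|)^{O(\ell)}$, by repeatedly deleting partial
assignments that violate one of these conditions.

\begin{theorem}\label{thm:linear}
Let $G$ be a linear game over $\Psi$ with $N$ vertices, windows $W$ and dimension
$d$. Let $B\ge2$ and $r=\lceil\log N/\log B\rceil$. If $\Psi$ is $\ell$-consistent
for some $\ell\ge W(B+1)$, then $\val(G)\ge1/(r\,d^{\,r-1})$.
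\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cont} to the windows $S_w$. For each node $\tau$, fix a member
$x^\tau$ of the family with domain $F_\tau$. If a linear form involves a variable
outside $F_\tau$, call the last such variable its \emph{$\tau$-pivot}. Forms with
distinct $\tau$-pivots are linearly independent, so each $U_w$ has at most $d$
$\tau$-pivots.

A right vertex $v$ starts at the root and repeatedly moves from $\tau$ to $\tau i$,
where $i$ is the largest $\tau$-pivot of $U_v$. After at most $r-1$ moves it reaches
a node $\tau$ at which $U_v$ involves only variables of $F_\tau$. It takes the label
induced by $x^\tau$.

A left vertex $u$ picks $j\in\{0,\dots,r-1\}$ uniformly and makes $j$ moves, each
along a uniformly random pivot of $U_u$, stopping early if there is none. At its
final node $\tau$ it extends $x^\tau$ to $F_\tau\cup S_u$ within the family, and
takes the induced label, which is admissible.

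For an edge $(u,v)$, every pivot of $U_v$ is a pivot of $U_u$. So $u$ ends at the
same node as $v$ with probability at least $1/(r\,d^{\,r-1})$, and then the edge is
satisfied.
\end{proof}

To apply this, suppose that a 3SAT formula of size $s$ is mapped, in polynomial time
and in any manner, to an equisatisfiable $\Psi$ with $|\F|\le\poly(s)$. Suppose that
there is a linear game over $\Psi$ with $N\le s^C$ and $W\le s^\eps$. Put $B=s^\eps$
and $r=\lceil C/\eps\rceil$. If its value is below $1/(r\,d^{\,r-1})$ whenever the
formula is unsatisfiable, then the consistency test decides 3SAT in time
$2^{O(s^{2\eps}\log s)}$.

\section{Proof of Main Theorem}\label{sec:together}

\subsection{The Building Block}

\begin{theorem}\label{thm:block}
For every $\gamma>0$ there are $k,\alpha'>0$ and, for infinitely many $n$, a
$(k,\alpha'n)$-gauged system $\Phi_n$ of linear equations in $n$ variables over
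$\F_2$. Each equation has at most $k$ variables, each variable is in at most $k$
equations, and no assignment satisfies more than a $\frac12+\gamma$ fraction of the
equations.
\end{theorem}

The proof is in \S\ref{sec:constr}.

\subsection{Putting It Together}

Take $\Phi_n$ from Theorem~\ref{thm:block} and put $\alpha=\alpha'/k$, so that
$\alpha n/W$ is the parameter $B$ of \S\ref{sec:strat}. Main Theorem~\ref{thm:main}
is then Theorem~\ref{thm:perfect}. The uniform distributions on the $\A_S$ form a
pseudo-assignment of order $2W$, so local completeness $c$ gives $\E_e\,c_e\ge c$.
Theorem~\ref{thm:ratio} now follows from Theorem~\ref{thm:imperfect}. For its last
sentence, note that $r=O(1)$ and $A=O(\log n)$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We use $r\le2^{r-1}$ and $r-1<\log N/\log B$.

For item 1, every $R_e$ is nonempty, so a random labeling shows that $t\le2a$. Take
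$\theta=t/2$. The theorem gives $2^{-t}\ge2^{-t/2}(t/8a)^{r-1}$, that is,
$r-1\ge t/(2\log(8a/t))$.

For item 2, take $a=\log|\Sigma|$ and $\theta=1$. Then
$\delta\ge1/(2r(2a)^{r-1})$. In the first case $r\le C/\eps+2$, and in the second
$r\le2$.

For item 3, take $a=\log N$ and $\theta=\log N/\log B$. Then $r-1<\theta$, and
\[
 \delta\ \ge\ 2^{-\theta}(4\log B)^{-\theta}\ =\ N^{-(3+\log\log B)/\log B}.
 \qedhere
\]
\end{proof}

\subsection{Optimality of the Bounds}

Let $\gamma<1/2$, and repeat the equation-versus-variable game of $\Phi_n$ in
parallel $O(t)$ times. The result is $O(t)$-locally complete, has $n^{O(t)}$ vertices
and alphabet size $2^{O(t)}$, and has value at most $2^{-t}$ by~\cite{Raz98}. So for
$|\Sigma|=\poly(1/\delta)$, item 1 of Corollary~\ref{cor:main} is tight up to the
constant in the exponent. The range of windows is also the largest possible up to a
constant factor. If $W=n$, a window may contain the whole unsatisfiable system, and
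then every game is locally complete.

\section{Construction of a Gauged System}\label{sec:constr}

We prove Theorem~\ref{thm:block}. The equations, the variables and the gauge bits are
the three levels of a chain complex.

\subsection{Preliminaries}

We use the following lossless expanders with symmetry, which are based
on~\cite{CRVW02}.

\begin{theorem}[{Lin and Hsieh~\cite[Section III-A]{LH22}}]\label{thm:LH}
For all $\rho,\eps>0$ there are $\mu>0$ and positive integers $d_1\le\rho\Delta_1$
and $d_2\le\rho\Delta_2$ such that the following holds for arbitrarily large finite
groups $\Lambda$. There are biregular bipartite graphs $X=(X_0,X_1)$ and
$Y=(Y_0,Y_1)$, of degrees $(d_1,\Delta_1)$ and $(d_2,\Delta_2)$, with
$|X_0|,|Y_0|=\Theta(|\Lambda|)$. The group $\Lambda$ acts on both graphs, freely on
each side. Every $Z\subseteq X_0$ with $|Z|\le\mu|\Lambda|$ has at least
$(1-\eps)d_1|Z|$ neighbors. Every $Z\subseteq Y_0$ with $|Z|\le\mu|\Lambda|$ has at
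least $(1-\eps/\Delta_1)d_2|Z|$ neighbors.
\end{theorem}

Take $\rho=\gamma^2$ and $\eps=1/20$, and put $k=\max(d_1+d_2,\Delta_1,\Delta_2)$.
Let $V_{ij}=(X_i\times Y_j)/\Lambda$, the orbits of the diagonal action. Join two
orbits if they have representatives that are equal in one coordinate and adjacent in
the other. Since the actions are free, the graphs $(V_{00},V_{10})$ and
$(V_{01},V_{11})$ are disjoint unions of copies of $X$. Likewise $(V_{00},V_{01})$
and $(V_{10},V_{11})$ are disjoint unions of copies of $Y$. They therefore have the
same expansion on sets of size at most $\mu|\Lambda|$.

A \emph{square} is an orbit of pairs consisting of an edge of $X$ and an edge of $Y$.
It has one corner in each $V_{ij}$, and it is determined by any one corner together
with the two edges at that corner. The adjacency matrices define maps
\[
 \F_2^{V_{00}}\xrightarrow{\ \partial_2\ }\F_2^{V_{10}\cup V_{01}}
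 \xrightarrow{\ \partial_1\ }\F_2^{V_{11}} .
\]
We have $\partial_1\partial_2=0$, because the two-step paths from $V_{00}$ to
$V_{11}$ are paired by the squares. A \emph{chain} is an element $h$ of the middle
space, and it is a \emph{cycle} if $\partial_1h=0$.

The next lemma is a form of the small-set expansion proved in~\cite{LH22}. We include
a proof of the version that we need. Put $\ell_0=\mu|\Lambda|/(3k\Delta_1)$.

\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item If $0<|z|\le3k\ell_0$, then $\partial_2z\ne0$.
\item For every chain $h$ with $|h|\le\ell_0$, there is $z$ with $|z|\le k|h|$ and
$|h+\partial_2z|\le7|\partial_1h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By expansion, the support of $z$ in item 1 has a vertex of $V_{10}$ adjacent to
exactly one of its elements. This proves item 1.

For item 2, write a chain as a pair of sets $P\subseteq V_{10}$ and
$Q\subseteq V_{01}$, with norm $\|h\|=|P|/d_1+|Q|/d_2$. Add boundaries of single
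vertices of $V_{00}$ to $h$ for as long as this lowers the norm. The integer
$d_1d_2\|h\|$ is initially at most $k|h|$. So there are at most $k|h|$ steps, and the
final chain $h'=(P,Q)$ has weight at most $k\ell_0$. It suffices to show that
$|h'|\le7|\partial_1h'|$.

For $o\in V_{00}$, let $s_o$ be the fraction of its $d_1$ neighbors in $V_{10}$ that
lie in $P$. Let $t_o$ be the fraction of its $d_2$ neighbors in $V_{01}$ that lie in
$Q$. Adding the boundary of $o$ changes the norm by $2-2s_o-2t_o$, so
$s_o+t_o\le1$. We claim that
\begin{equation}\label{eq:st}
 \sum_os_ot_o\le\tfrac38\|h'\| .
\end{equation}
The set $Z=\{o:s_o>0\}$ has size at most $\Delta_1|P|\le\mu|\Lambda|$. Order it by
decreasing $s_o$. Assign each element of $Q$ to its first neighbor in $Z$, if it has
one, and let $d_2t'_o$ be the number of elements assigned to $o$. Then $t'_o\le t_o$
and $\sum_ot'_o\le|Q|/d_2$. For each initial segment $Z'$ of $Z$, the expansion of
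$Y$ gives $\sum_{o\in Z'}(t_o-t'_o)\le(\eps/\Delta_1)|Z'|$. Summation by parts yields
\[
 \sum_os_o(t_o-t'_o)\le\frac{\eps}{\Delta_1}\sum_os_o=\frac{\eps|P|}{d_1}.
\]
Let $Z_1=\{o:s_o\ge1/4\}$. The expansion of $X$ gives
\[
 \sum_{o\in Z_1}s_o\le\frac{|P|}{d_1}+\eps|Z_1|
 \le\frac{|P|}{d_1}+4\eps\sum_{o\in Z_1}s_o ,
\]
so $\sum_{o\in Z_1}s_o\le\frac54|P|/d_1$. On $Z_1$ we have
$s_ot'_o\le(s_o+t'_o)^2/4\le(s_o+t'_o)/4$, and elsewhere $s_ot'_o\le t'_o/4$.
Altogether,
$\sum_os_ot_o\le(\frac5{16}+\frac1{20})|P|/d_1+\frac14|Q|/d_2$, which proves
\eqref{eq:st}.

At least $(1-2\eps)d_2|P|$ vertices of $V_{11}$ have exactly one neighbor in $P$, and
at least $(1-2\eps)d_1|Q|$ have exactly one neighbor in $Q$. The number of vertices
of $V_{11}$ adjacent to both sets is at most the number of squares with a corner in
$P$ and a corner in $Q$. That number is $d_1d_2\sum_os_ot_o$. Hence
\[
 |\partial_1h'|\ \ge\ \Big(\frac9{10}-\frac34\Big)d_1d_2\|h'\|\ \ge\ \frac{|h'|}7 .
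 \qedhere
\]
\end{proof}

\subsection{The System}

The variables are indexed by $V_{10}\cup V_{01}$, so $n=\Theta(|\Lambda|)$ and
$n\le2\rho|V_{00}|$. For $b\in\F_2^{V_{00}}$, consider the equations
\[
 \ip{\partial_2o}{x}=b_o\qquad(o\in V_{00}).
\]
The bounds on arity and on occurrences hold by the choice of $k$. For uniform $b$, a
fixed $x$ satisfies more than a $\frac12+\gamma$ fraction of the equations with
probability at most $\exp(-2\gamma^2|V_{00}|)<2^{-n}$. By a union bound, we may fix
$b$ so that no $x$ does. This is the system $\Phi_n$.

Let $\Gamma=\partial_1^{\top}$, which has at most $k$ ones in each row, and let
$\ell=\lfloor\ell_0/28\rfloor=\Theta(n)$. We show that $\Phi_n$ is
$(k,\ell)$-gauged when $n$ is large. Since
$\ip{h}{\Gamma y}=\ip{\partial_1h}{y}$, the annihilator of $H_{S,F}$ is the space
\[
 K_{S,F}=\{h:\ h\text{ is supported in }S,\ \partial_1h\text{ is supported in }F\}.
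\]

\paragraph{Consistency.}
By Lemma~\ref{lem:exp}, every cycle $h$ with $|h|\le\ell_0$ equals $\partial_2z$ for
a unique $z$ with $|z|\le k\ell_0$. Define $\beta(h)=\ip{z}{b}$. If $h$, $h'$ and
$h+h'$ are cycles of weight at most $\ell_0$, then the sum of their three fillings
has weight at most $3k\ell_0$ and zero boundary, so it vanishes. Therefore
\begin{equation}\label{eq:add}
 \beta(h+h')=\beta(h)+\beta(h').
\end{equation}
For $|S|\le\ell$, the map $\beta$ is thus linear on $K_{S,\emptyset}$, and
\[
 \A_S=\{x\in\F_2^S:\ \ip hx=\beta(h)\text{ for all }h\in K_{S,\emptyset}\}
\]
is an $\emptyset$-cell. For $S'\subseteq S$, its restriction is an $\emptyset$-cell
inside $\A_{S'}$, and so equals $\A_{S'}$. As $\beta(\partial_2o)=b_o$, its elements
satisfy the equations contained in $S$.

\paragraph{Sharing.}
Fix $F$ with $|F|\le\ell$. Let $K$ be the set of chains $h$ with $|h|\le\ell_0/4$ and
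$\partial_1h$ supported in $F$. We first extend $\beta$ additively to $K$.

The set $U=\partial_1K$ is a subspace. Indeed, for $h,h'\in K$, item 2 of
Lemma~\ref{lem:exp} replaces $h+h'$ by a chain with the same boundary and weight at
most $7|F|\le\ell_0/4$. For each $y\in U$ choose $s(y)\in K$ with
$\partial_1s(y)=y$, taking $s(0)=0$. Define an addition on $U\times\F_2$ by
\[
 (y,\iota)\oplus(y',\iota')=
 \big(y+y',\ \iota+\iota'+\beta(s(y)+s(y')+s(y+y'))\big).
\]
Every cycle in the following calculations is a sum of at most four elements of $K$,
so \eqref{eq:add} applies. The operation is commutative, $(0,0)$ is neutral, and each
element is its own inverse. It is associative, since both bracketings of a triple sum
contribute $\beta(s(y)+s(y')+s(y'')+s(y+y'+y''))$. So $U\times\F_2$ is a vector space
over $\F_2$. Choose a linear functional $\psi$ on it with $\psi(0,1)=1$, and put
\[
 \varphi(h)=\psi\big(\partial_1h,\ \beta(h+s(\partial_1h))\big)\qquad(h\in K).
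\]
Then $\varphi=\beta$ on the cycles in $K$. By \eqref{eq:add}, we also have
$\varphi(h+h')=\varphi(h)+\varphi(h')$ whenever $h,h',h+h'\in K$.

Now draw a uniform $\xi\in\F_2^{V_{11}}$ supported in $F$. For $|S|\le\ell$, put
\[
 C_S=\{x\in\F_2^S:\ \ip hx=\varphi(h)+\ip{\partial_1h}{\xi}
 \text{ for all }h\in K_{S,F}\}.
\]
As $K_{S,F}\subseteq K$, the right side of the condition is linear in $h$. So $C_S$
is an $F$-cell. It lies in $\A_S$, and it restricts to $C_{S'}$ for $S'\subseteq S$.
Finally, $C_S$ is the translate by $(\Gamma\xi)|_S$ of the cell for $\xi=0$. These
translations, together with $H_{S,F}$, generate $H_{S,\emptyset}$. Hence $C_S$ is a
uniformly random $F$-cell inside $\A_S$. This proves Theorem~\ref{thm:block}. \qed

\end{document}
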